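# Speedups of compact group extensions: the logarithmic threshold and jumps of finite entropy

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $T,S$ be invertible measure-preserving transformations of non-atomic standard probability spaces $(X,\mu)$, $(Y,\nu)$. Let $G$ be a compact metrizable group with Haar measure $\lambda$ and bi-invariant metric $\rho$. Consider $G$-extensions
$$\tilde T(x,g)=(Tx,\sigma(x)g),\qquad \tilde S(y,g)=(Sy,\tau(y)g).$$
A *jump function* is a measurable $k:X\to\{1,2,\dots\}$ for which the *speedup* $T^k:x\mapsto T^{k(x)}x$ is bijective mod 0. We say that $k$ *realizes* $\tilde S$ if $\tilde T^k$ is conjugate to $\tilde S$ by an isomorphism of the form $\Phi(x,g)=(\varphi x,\alpha(x)g)$. Write $H(k)$ for the Shannon entropy of $k$ and $h$ for dynamical entropy.

### Known results

For trivial $G$, Arnoux, Ornstein and Weiss [AOW] showed that every aperiodic $S$ is isomorphic to a speedup of every ergodic $T$. Babichev and Fieldsteel [BF] proved that if $\tilde T,\tilde S$ are ergodic, then some $k$ with $\mu(k\ne1)<\varepsilon$ realizes $\tilde S$. Babichev, Burton and Fieldsteel [BBF] proved realizability for locally compact second countable groups and arbitrary extensions of an aperiodic $S$. There is a $\mathbb Z^d$ version [JM]. None of these theorems bounds the size of the jumps. Integrability is impossible in general, since Neveu [Ne] showed that $h(T^k)=h(T)\int k$ for integrable $k$.

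Quantitative results are known for the related problem of orbit equivalence. Cocycles of finite Shannon entropy preserve entropy [KL], while almost log-integrable ones need not [Co]. Any two odometers [NP], and indeed any two rank-one systems [CP], are sub-$L^1$ orbit equivalent. These results do not produce speedups. I know of no earlier quantitative speedup theorem for arbitrary pairs, even for trivial $G$.

### New results

Throughout, $\tilde T$ is ergodic, $S$ is aperiodic, $\tau$ is arbitrary, and $\varepsilon>0$.

**Theorem 1.** *Let $w:\{1,2,\dots\}\to[0,\infty)$ satisfy $w(1)=0$. Suppose that either*

*(a) $w(t)=o(\log t)$, or*

*(b) $w=\log$ and $h(T)=h(S)=0$.*

*Then $\tilde S$ is realized by some $k$ with $\mu(k\neq1)<\varepsilon$ and $\int w(k)\,d\mu<\varepsilon$.*

An ergodic system is *distal* if it is built from the trivial system by a transfinite tower of isometric extensions and inverse limits.

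**Theorem 2.** *Suppose that $T$ is not distal and that $S$ is ergodic with $h(S)=\infty$. Then $\tilde S$ is realized by some $k$ with $\mu(k\neq1)<\varepsilon$ and $H(k)<\varepsilon$.*

**Theorem 3.** *Let $k$ be a jump function with $H(k)<\infty$.*

*(a) $h(T^k)\ge h(T)$.*

*(b) If $h(T)>0$ and $\int k=\infty$, then $h(T^k)=\infty$.*

*(c) If $T$ is distal, then $h(T^k)=0$.*

Comparison with weights proportional to $t^{-2}$ shows that $\int\log k<\infty$ implies $H(k)<\infty$. So Theorem 1(a), which contains the theorem of [BF], fails for $w=\log$. We also get exact criteria.

**Corollary.** *Let $S$ be ergodic.*

1. *If $h(S)=0$, then $\tilde S$ is realizable with $H(k)<\infty$ if and only if $h(T)=0$. The same holds for $\int\log k<\infty$.*
2. *If $h(S)=\infty$, then $\tilde S$ is realizable with $H(k)<\infty$ if and only if $T$ is not distal.*
3. *If $T$ is distal, then $\tilde S$ is realizable with $H(k)<\infty$ if and only if $h(S)=0$.*

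I do not treat non-compact groups. Nor do I give a criterion when $T$ is non-distal and $0<h(S)<\infty$. If moreover $h(T)>0$, Theorem 3(b) reduces that case to integrable speedups.

## 2. Preliminaries

Put $[n]=\{0,\dots,n-1\}$, $\tilde A=A\times G$, $\tilde\mu=\mu\times\lambda$ and $\tilde\nu=\nu\times\lambda$. The group $G$ acts on the right, commuting with $\tilde T$ and $\tilde S$. Subscripts, as in $\mu_A$ and $S_C$, denote normalized restrictions and induced maps.

Partitions are finite and are identified with functions. The *$n$-name* of a function is the list of its values at $n$ successive points of an orbit. Closeness of laws refers to total variation. Constants in $O(\cdot)$ are absolute unless the dependence is evident.

We use standard entropy theory and the Furstenberg–Zimmer structure theory, as in [Gl]. We also use this form of Rokhlin's lemma: for every $n$, an aperiodic transformation has a set that meets almost every orbit and has return times in $\{n,n+1\}$.

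The first lemma is the usual reason that isometric extensions have zero relative sequence entropy; compare [Hu].

**Lemma 1.** *Let $V$ be a skew product acting by isometries on a compact metric fibre, with base $\sigma$-algebra $\mathcal A$. Let $f$ be finite-valued and $\gamma>0$. There are a partition $\Gamma$ and a set $E$ of measure less than $\gamma$ such that, for every $t\in\mathbb Z$, $f\circ V^t$ agrees off $V^{-t}E$ with an $(\mathcal A\vee\Gamma)$-measurable function. Consequently*
$$H\big((f\circ V^t)_{t\in F}\mid\mathcal A\big)=o(|F|)\quad\text{as }|F|\to\infty.\tag{1}$$

*Proof.* Give the base a Polish metric. Choose compact subsets of the level sets of $f$ whose union has complement $E$ of measure less than $\gamma$. Their mutual distances exceed some $2r>0$. Let $\Gamma$ partition the fibre into sets of diameter less than $r$, and choose a representative in each.

Given a point, replace its fibre coordinate by the representative, apply $V^t$, and select the nearest of the compact sets. This recovers $f\circ V^t$ off $V^{-t}E$. Fano's inequality gives (1). ∎

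In particular, $h(\tilde T)=h(T)$ and $h(\tilde S)=h(S)$.

**Lemma 2.** *Let $\gamma>0$.*

*(a) Let $z$ be a factor map of $T$ with non-atomic conditional measures. Let $F\subset[b]$ tile $[b]$ by translations. Let $f$ be finite-valued on $\tilde X$, and let $o$ be a finite-valued random variable whose law given $\tilde x$ depends only on $f(\tilde x)$. There are $D\subset X$ and measurable functions $g,o$ on $D$ such that:*

- *the sets $T^tD$, $t\in F$, are disjoint and have total measure greater than $1-\gamma$;*
- *the $\mu_D$-law of $(z(x),f(x,g(x)),o(x))$ is within $\gamma$ of the law of $(z,f,o)$ under $\tilde\mu$.*

*(b) Let $f$ be finite-valued on $\tilde Y$ and let $n\geq3$. There are a set $C$, meeting almost every orbit and with return times in $\{n-1,n\}$, and a map $g:C\to G$, such that the $\nu_C$-law of $f(y,g(y))$ is within $\gamma$ of the law of $f$. We may also require the $\nu_C$-averages of finitely many given bounded functions on $Y$ to be within $\gamma$ of their integrals.*

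*Proof.* (a) By the law of large numbers and Fubini's theorem, there is a finitely supported measure $\lambda'$ on $G$ for which the laws of $(x,f(x,g))$ under $\mu\times\lambda'$ and $\mu\times\lambda$ are as close as we wish. Write $\mathbb Z=F\oplus K$ with $K$ of period $b$.

Take a Rokhlin tower of height $R\gg b$ and measure nearly 1. Since the conditional measures are non-atomic, its base carries a uniform random variable independent of $z$ and of the finitely many functions $f(T^tx,g)$, $t<R$, $g\in\operatorname{supp}\lambda'$. Use it to generate a uniform phase $r\in[b]$ and, independently of $r$, elements $g_t$ of law $\lambda'$ and outcomes $o_t$ with the prescribed law given $f(T^tx,g_t)$.

Let $D$ consist of the points $T^tx$ with $t<R-b$ and $t+r\in K$. At such a point put $g=g_t$ and $o=o_t$. Each eligible level is selected with probability $1/|F|$, independently of the other data. Thus the resulting law is the law obtained from $\mu\times\lambda'$, conditioned on a set of measure nearly 1.

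(b) Apply this construction to $S$, with trivial $z$ and $F=[n]$. Use a base that meets almost every orbit and has return times $R$ or $R+1$, and use only the levels $n^2\le t<R-n^2$. The gaps in $D$ then equal $n$ or are at least $n^2$. Subdivide the long gaps into lengths $n-1$ and $n$. The proportion of added points tends to zero as $R\to\infty$. For the last assertion, include in $f$ simple functions approximating the given functions. ∎

In (a) we always discard the points where $(f,o)$ takes a value of probability zero.

## 3. Models and their limits

A *model of length $n$* consists of the following data.

- A set $B\subset X$ and bounded measurable functions $0=\kappa_0<\dots<\kappa_{n-1}$ on $B$ such that $(x,r)\mapsto T^{\kappa_r(x)}x$ is injective on $B\times[n]$. The sequences $(T^{\kappa_r(x)}x)_{r<n}$ are the *blocks*.
- A set $C\subset Y$ meeting almost every orbit, with return times in $\{n-1,n\}$.
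- An isomorphism $\varphi:(B,\mu_B)\to(C,\nu_C)$ and a measurable map $\alpha:B\to G$.

Extend $\Phi(x,g)=(\varphi x,\alpha(x)g)$, and with it $\varphi$ and $\alpha$, to all blocks by
$$\Phi\big(\tilde T^{\kappa_r(x)}(x,g)\big)=\tilde S^r\Phi(x,g).$$
The model has a partial jump function $k=\kappa_{r+1}-\kappa_r$, defined at all points of a block except the last. There $\Phi\tilde T^k=\tilde S\Phi$. The model is *$\delta$-large* if $n\mu(B)\ge1-\delta$ and $n\ge1/\delta$.

Let $\mathcal M,\mathcal M'$ be models, $P$ a partition of $X$, and $Q,Q'$ partitions of $Y$. We say that $(\mathcal M',Q')$ *$\epsilon$-follows* $(\mathcal M,P,Q)$ if $Q'$ refines $Q$ and there is a $Q'$-measurable function $P^*$ such that, off a set of measure $\epsilon$, the following are defined and hold:
$$k'=k,\qquad Q\circ\varphi'=Q\circ\varphi,\qquad \rho(\alpha',\alpha)\le\epsilon,\qquad P=P^*\circ\varphi'.\tag{2}$$
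Let $k^\sharp$ equal $k'$ where $k'$ is defined and $k$ is undefined or different. Put $k^\sharp=0$ elsewhere.

Identify $Y$ with $[0,1]$ and fix increasing partitions $P_s$ that generate the $\sigma$-algebra of $X$.

**Lemma 3.** *Let $\mathcal M_s$ be $\delta_s$-large with $\delta_s\to0$, and let $Q_s$ refine the dyadic partition of order $s$. Suppose that $(\mathcal M_{s+1},Q_{s+1})$ $\epsilon_s$-follows $(\mathcal M_s,P_s,Q_s)$, that $\sum\epsilon_s<\infty$, and that $k_1=1$ wherever defined. Then $k=\lim k_s$ realizes $\tilde S$, and*
$$\mu(k\ne1)\le\sum_s\epsilon_s,\qquad \int w(k)\le\sum_s\int_{k_s^\sharp\ne0}w(k_s^\sharp),\qquad H(k)\le\sum_sH(k_s^\sharp).$$

*Proof.* By Borel–Cantelli, almost every point satisfies (2) at all late stages. Hence $k_s$ is eventually constant, and $\varphi_s\to\varphi$ and $\alpha_s\to\alpha$ almost everywhere. The map $T^k$ is injective because every $T^{k_s}$ is. It is piecewise a power of $T$, so it preserves measure and is bijective.

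The image of $\mu$ under the partial map $\varphi_s$ dominates $(n_s-1)\mu(B_s)\nu$, so it tends to $\nu$ in total variation. Thus $\varphi$ preserves measure. By Lusin's theorem, $f\circ\varphi_s\to f\circ\varphi$ in measure for every measurable $f$ with values in a separable metric space. Taking $f=S$ and $f=\tau$ gives $\Phi\tilde T^k=\tilde S\Phi$.

Taking $f=P_s^*$ gives $P_s=P_s^*\circ\varphi$ off a set of measure $\sum_{t\ge s}\epsilon_t$. So $\varphi$ generates the $\sigma$-algebra of $X$ and is an isomorphism.

Finally, $k(x)$ is the last nonzero value of $k_s^\sharp(x)$, or 1 if there is none. This gives the estimates. ∎

## 4. Proof of Theorem 1

In case (b) put $\psi(t)=t$. In case (a) put
$$\psi(t)=\inf\{at+b:\ a,b\ge0,\ w(j)\le a\log j+b\text{ for all }j\},$$
so that $\psi(t)=o(t)$. After scaling $w$, in both cases $\psi$ is concave, nondecreasing and subadditive, with $0\le\psi(t)\le t$ and $w(j)\le\psi(\log j)$.

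Call a quantity $a(n')$ *negligible* if $\psi(a(n'))=o(n')$ as $n'\to\infty$. Sums and constant multiples of negligible quantities are negligible. The hypotheses of Theorem 1 enter only through the following fact.

> (∗) Fix $c$, $\gamma>0$ and a finite-valued function on $\tilde X$ or $\tilde Y$. With probability at least $1-\gamma$, its $cn'$-name lies in a set whose cardinality has negligible logarithm.

Indeed, the entropy $H$ of the name is $O(n')$ in case (a) and $o(n')$ in case (b). By Markov's inequality, $e^{H/\gamma}$ names suffice.

The main difficulty is that ergodic averages for $\tilde T$ may converge arbitrarily slowly. We therefore group blocks into boxes, each containing a complete stock of target names. We sort boxes by their $T$-names, and each new block visits boxes of only one sort.

A $\delta$-large model is *$(P,Q,\delta)$-sorted* if there are finite sets $\Omega,E$, a partition of $\tilde C$ into sets $\tilde C_\omega$ ($\omega\in\Omega$) of equal measure, and a measurable grouping of the blocks into *boxes*, as follows.

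- **(S1)** Each box lies in one $T$-orbit and has one block of each *index* $\omega\in\Omega$. Boxes have bounded diameter in the orbit. Each has a *colour* in $E$, and boxes of the same colour have disjoint convex hulls. The sequence of $P$-values along a block depends only on its colour and index.
- **(S2)** Each box has a chosen lift to one $\tilde T$-orbit. The lifted first point of its block $\omega$ is mapped by $\Phi$ into $\tilde C_\omega$.
- **(S3)** All but $\delta|\Omega|$ of the sets $\tilde C_\omega$ are *small*. This means that, for each $r<n-1$, the points of $\tilde S^r\tilde C_\omega$ have the same $Q$-value and have $G$-coordinates within $\delta$ of each other.
- **(S4)** $\psi(\log(n|\Omega||E|))\le\delta n$.

For each $\delta'>0$, fix a partition of $G$ into $J=J(\delta')$ sets $G_j$ of equal measure, all but $\delta'J/2$ of which have diameter at most $\delta'/2$. For finite $G$ use singletons. Otherwise $\lambda$ is non-atomic and any large $J$ works. Choose $g_j\in G_j$.

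**Proposition 4.** *Let $0<\delta'\le\delta<1/10$, with $1/\delta$ an integer. Let $\mathcal M$ be $(P,Q,\delta)$-sorted, with $\log J(\delta')\le\delta n$. Given $P'$, and $Q'$ refining $Q$, there are arbitrarily long models $\mathcal M'$ and refinements $Q''$ of $Q'$ such that:*

- *$\mathcal M'$ is $(P',Q'',\delta')$-sorted;*
- *$(\mathcal M',Q'')$ $O(\delta)$-follows $(\mathcal M,P,Q)$;*
- *$\int_{k^\sharp\neq0}\psi(\log k^\sharp)=O(\sqrt\delta)$.*

*There are also arbitrarily long $(P',Q',\delta')$-sorted models with all jumps equal to 1.*

*Proof.* Put $m=\delta^{-2}$, $q=m|\Omega|$ and $A=|E|/\delta$. Let $\beta_e$ be the measure of the set of first points of boxes of colour $e$. Then $|\Omega|\sum_e\beta_e=\mu(B)$. Set
$$A_e=\lfloor A|\Omega|(n-2)\beta_e\rfloor,\qquad A_*=\sum_eA_e.$$
We have $(1-4\delta)A\le A_*\le A$. Choose a map $a\mapsto e(a)$ on $[A_*]$ taking each value $e$ exactly $A_e$ times.

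Fix $\gamma$ much smaller than $\delta'$. Let $n'$ be large, and put
$$N=\lceil n'/(n-1)\rceil+1,\qquad L=AqJn'.$$

**Step 1: environments.** Along a $\tilde T$-orbit, say that a box has *class* $j$ if the orbit contains its chosen lift translated on the right by an element of $G_j$. The *environment* of an orbit segment of length $L$ records its $P'$-name and the boxes it contains, with their blocks, indices, colours and classes. This is determined by the $L$-name of a fixed finite-valued function.

Boxes of colour $e$ and class $j$ have density $\beta_e/J$, and $L\beta_e/J\ge A_emn'/(n-2)$. By the ergodic theorem for $\tilde T$ and (∗), there is a set $E'$ of environments such that:

- $E'$ has probability at least $1-2\gamma$, and $\log|E'|$ is negligible;
- each member of $E'$ contains at least $A_emN$ boxes of colour $e$ and class $j$, for all $e,j$.

**Step 2: target names.** Fix a partition $\Gamma'$ of $G$ into sets of diameter at most $\delta'/2$. Let $f(\tilde y)$ be the $n'$-name recording $Q'$, $\Gamma'$, the visits to $\tilde C$, and the index $\omega$ at each visit.

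Cutting $[n']$ at the visits gives at most $N$ *pieces*, each of length at most $n$. Piece 0, possibly empty, precedes the first visit. Piece $s\ge1$ starts at the $s$-th visit and carries its index. Under $\tilde\nu$, the point of the $s$-th visit has density at most $n/(n-1)$ with respect to $\tilde\nu_C$.

By (∗), choose a set $\mathcal F$ of values of $f$ with probability at least $1-\gamma$ and $\log|\mathcal F|$ negligible. Put
$$R=\lceil|\mathcal F|/\gamma^2\rceil,\qquad I=[R]\times[A]\times[q].$$
Sample independent names $f_i$, $i\in I$, with the law of $f$. The $q$ names sharing their first two coordinates form a *group*. In each group, for each $s$ and $\omega$, call the first $m$ of the $s$-th pieces with index $\omega$ *matched* (all of them if there are fewer). All other pieces are unmatched.

The number of $s$-th pieces with index $\omega$ in a group is binomial with mean at most $mn/(n-1)$. Its expected excess over $m$ is at most $m/(n-1)+\sqrt{2m}=O(\delta m)$. The expected $\ell^1$-distance between the empirical law of the $f_i$ and the law of $f$ is at most $\sqrt{|\mathcal F|/|I|}+2\gamma$. We can therefore fix a sample with $O(\delta)|I|N$ unmatched pieces and empirical law within $O(\gamma)$ of the true law.

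Apply Lemma 2(b) to $f$ and $n'$, obtaining $C'$ and $g'$. Partition $C'$ into sets $C'_i$ of equal measure so that $f(y,g'(y))=f_i$ on $C'_i$ for all but $O(\gamma)|I|$ indices. This is possible because rounding loses at most one index for each value in $\mathcal F$. Call the indices with this property *faithful*.

**Step 3: new boxes.** Take a very tall Rokhlin tower for $T$. Lift its orbit segments, starting from a common $g\in G$ on the base. Cut them into *cells* of length $L$, starting from a common phase. Averaging over $g$ and the phase, we can arrange that the cells with environment in $E'$ cover measure at least $1-3\gamma$.

In each orbit segment, for each $e'\in E'$, collect successive cells of environment $e'$ into $R$-tuples, discarding fewer than $R$ cells. For a tall enough tower this loses measure less than $\gamma$. These tuples are the new boxes. They have colour $e'$ and the lift just chosen.

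**Step 4: new blocks.** Put $\Omega'=I\times[J]$. We divide cell number $r$ of a new box into blocks with indices $((r,a,l),j)$. All choices depend only on $r$ and the environment.

For each $a<A_*$ and each $j$, reserve $mN$ old boxes of colour $e(a)$ and class $j$, using no box twice. Divide them, in increasing order, into $N$ bundles of $m$ boxes. Bundle $s$ contains $q$ old blocks, $m$ of each index. Assign distinct blocks of this bundle to the $s$-th pieces of the names $f_{(r,a,l)}$, $l\in[q]$, giving each matched piece a block of its own index.

A piece of length $u$ occupies the first $u$ points of its assigned block. Concatenation gives sequences of length $n'$, which are increasing by (S1). These are the new blocks with $a<A_*$.

Exactly $(A-A_*)qJn'\le4\delta L$ points of the cell remain. List them in increasing order, cut the list into blocks of length $n'$, and give these blocks the remaining indices.

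Choose $\varphi'$ to send the first points of the blocks with indices $(i,\cdot)$ onto $C_i'$. Choose $\alpha'$ so that the lifted first point of a block $(i,j)$ is sent to $(y,g'(y)g_j)$, where $y$ is its $\varphi'$-image. Set
$$\tilde C'_{(i,j)}=\{(y,g'(y)g):y\in C_i',\ g\in G_j\}.$$

Let $y\in C'_i$ with $i=(r,a,l)$, and let $t$ be less than its return time. If $a<A_*$ and $t$ is position $u$ of a matched piece of $f_i$ with index $\omega$, let $P^*(S^ty)$ be the $u$-th $P$-value belonging to colour $e(a)$ and index $\omega$. Otherwise give $P^*$ a fixed value. Put $Q''=Q'\vee P^*$.

**Step 5: verification.** Largeness, (S1) and (S2) hold by construction. If $i$ is faithful and $\operatorname{diam}G_j\le\delta'/2$, then $\tilde C'_{(i,j)}$ is small for $Q''$ and $\delta'$. This gives (S3). Since $\log(n'|\Omega'||E'|)$ is negligible, (S4) holds for large $n'$.

Off a set of measure $O(\delta)$, a point $x$ is at a position $u<n-2$ of a matched, non-final piece of a block $(i,j)$, where $a<A_*$, $i$ is faithful, $\operatorname{diam}G_j\le\delta'/2$, and the index $\omega$ of the piece has $\tilde C_\omega$ small. For its lift $\tilde x$, faithfulness and (S2) give
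$$\Phi'\tilde x=(\tilde S^u\tilde y_1)g_j,\qquad \Phi\tilde x=(\tilde S^u\tilde y_2)g,$$
with $\tilde y_1,\tilde y_2\in\tilde C_\omega$ and $g\in G_j$. Hence $Q(\varphi'x)=Q(\varphi x)$ and $\rho(\alpha'x,\alpha x)\le2\delta$. Also $k'(x)=k(x)$ and $P^*(\varphi'x)=P(x)$. This proves (2).

A block with $a<A_*$ has at most $N$ new jumps, and their sum is at most $L$. By concavity and (S4), their total cost is at most
$$N\psi\big(\log(1+L/N)\big)\le N\psi\big(\log(2AqJn)\big)\le N\big(2\delta n+\log(2\delta^{-3})\big)=O(\sqrt\delta)\,n'.$$
The remaining blocks of a cell have at most $4\delta L$ jumps in all, with sum at most $L$. Since $\log t\le\log(1/\delta)+\delta t$, they cost $O(\sqrt\delta)L$. This proves the integral estimate.

For the last assertion, run the construction with no old model, $A=q=1$ and $A_*=0$. Every block is then an interval. ∎

Take $\delta_s=4^{-s-s_0}$. Apply the proposition repeatedly, choosing $Q'$ to refine the next dyadic partition and choosing $\mathcal M_s$ so long that $\log J(\delta_{s+1})\le\delta_sn_s$. For large $s_0$, Lemma 3 proves Theorem 1. ∎

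## 5. Proof of Theorem 2

Block names now have large entropy. We arrange that the cost of joining blocks depends only on mutual information.

### 5.1. Three lemmas

Let $\mathcal Z$ be the maximal distal factor of $\tilde T$. By the Furstenberg–Zimmer theorem, the relatively independent square of $\tilde T$ over $\mathcal Z$ is ergodic. Let $\mathcal Z_0$ be the intersection of $\mathcal Z$ with the $\sigma$-algebra of $X$.

The action of $G$ preserves $\mathcal Z$. So the conditional expectation on $\mathcal Z$ of a function of $x$ is again a function of $x$. That is, $x$ and $\mathcal Z$ are conditionally independent over $\mathcal Z_0$.

The conditional measures of $\mu$ over $\mathcal Z_0$ are non-atomic. Otherwise the invariant set $\{x=x'\}$ would have positive, hence full, measure in the relative square. Then $T$ would be a factor of a distal system, and so distal.

**Lemma 5.** *For finite-valued $f$ and fixed $c$,*
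$$\frac1U\sum_{u<U}I(f\circ\tilde T^u;f'\mid\mathcal Z)\longrightarrow0$$
*uniformly over functions $f'$ with at most $c$ values.*

*Proof.* Let $a$ be bounded and real with $\mathbb E(a|\mathcal Z)=0$, and let $|b|\le1$. Then
$$\frac1U\sum_{u<U}\|\mathbb E(a\circ\tilde T^u\cdot b\mid\mathcal Z)\|_2^2\le\Big\|\frac1U\sum_{u<U}(a\otimes a)\circ(\tilde T\times\tilde T)^u\Big\|_2 .$$
The right side is computed in the relative square and tends to zero by ergodicity. Apply this to the conditionally centred indicators of the values of $f$ and the indicators of the values of $f'$. Uniform continuity of entropy on a finite simplex finishes the proof. ∎

Given positive integers $b_r$ with $2b_r\mid b_{r+1}$, put $t_i=\sum_r i_rb_r$, where the $i_r$ are the binary digits of $i$. Write $f^{(d)}=(f\circ\tilde T^{t_i})_{i<2^d}$.

**Lemma 6.** *For every finite-valued $f$, $I(f^{(d)};\mathcal Z)=o(2^d)$.*

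*Proof.* The numbers $2^{-d}H(f^{(d)})$ decrease to a limit $e(f)$. For $d'\geq d$, the name $f^{(d')}$ consists of $2^{d'-d}$ translates of $f^{(d)}$. Hence, for finite-valued $f'$,
$$e(f)\le e(f')+2^{-d}H(f^{(d)}\mid f').$$
Call a factor $\mathcal A$ *null* if $e$ vanishes on its finite-valued functions. For a null factor we get
$$e(f)\le2^{-d}H(f^{(d)}\mid\mathcal A)\quad\text{for all }f,d.\tag{3}$$
By (1) and (3), isometric extensions of null factors are null. By the first inequality with $d=0$, increasing joins of null factors are null. So $\mathcal Z$ is null, and (3) gives $I(f^{(d)};\mathcal Z)\le H(f^{(d)})-2^de(f)=o(2^d)$. ∎

Let $\mathbb A$ be a finite alphabet and $*$ an extra symbol. The *count vector* of a word over $\mathbb A\cup\{*\}$ lists the number of occurrences of each letter of $\mathbb A$. For two laws on words, let $\mathsf d$ be the least expected $\ell^1$-distance between count vectors, over all couplings. This is a convex pseudometric.

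**Lemma 7.** *Let $q_1,\dots,q_M$ be identically distributed random probability vectors on $\mathbb A\cup\{*\}$ with mean $\bar p$. Put $\beta=\bar p(\mathbb A)$, and suppose that the relative entropy satisfies $\mathbb E D(q_1\|\bar p)\le\beta\Delta$. Let $K>e$ and $q_j^K(a)=q_j(a)1_{\{q_j(a)\le K\bar p(a)\}}$. Suppose that*
$$\operatorname{Cov}(q_j^K(a),q_{j'}^K(a))\le\bar p(a)^2/M\qquad(j\ne j',\ a\in\mathbb A).$$
*Then*
$$\mathbb E\,\mathsf d\Big(\bigotimes_jq_j,\ \bar p^{\otimes M}\Big)\le4\beta M\Big(\sqrt{\frac{K+1}M}+\frac{\Delta}{\log K-1}\Big).$$

*Proof.* Relative entropy is the sum of the nonnegative terms $q\log(q/\bar p)-q+\bar p$. Thus truncation removes expected mass at most $\beta\Delta/(\log K-1)$. For a set $U$ of $r$ indices, the average of $q_j^K(a)$ over $U$ has variance at most $(K+1)\bar p(a)^2/r$. Consequently
$$\mathbb E\sum_{a\in\mathbb A}\Big|\frac1r\sum_{j\in U}q_j(a)-\bar p(a)\Big|\le\beta\sqrt{\frac{K+1}r}+\frac{2\beta\Delta}{\log K-1}.\tag{4}$$

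Given the $q_j$, sample their letters in uniformly random order. When $U$ is the set of unused indices, the next letter has law $|U|^{-1}\sum_{j\in U}q_j$. Couple it optimally with a fresh letter of law $\bar p$. The set $U$ is independent of the $q_j$, so (4) bounds the probability of disagreement. Each disagreement costs at most 2. Sum over $r$. ∎

### 5.2. The inductive step

Consider a model, partitions $P,Q$, and a partition $\Gamma$ of $G$. The *type* of $(x,g)\in\tilde B$ consists of:

- the $P$-values along the block of $x$;
- the $n$-name of $\Phi(x,g)$ for $Q\times\Gamma$;
- the return time of $\varphi x$.

Let $\mathbb A$ be the set of types and $p$ their law. Let $\xi$ be the type on $\tilde B$ and $*$ elsewhere on $\tilde X$. Let $\omega=\xi\circ(\Phi|_{\tilde B})^{-1}$ on $\tilde C$.

A $\delta$-large model is *$(P,Q,\delta)$-good* if, for some $\Gamma$ with sets of diameter at most $\delta$, the following hold with $\Delta=\delta n$.

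- **(G1)** $\log n\le\Delta$, and each $\kappa_r$ takes at most $e^\Delta$ values.
- **(G2)** $I(\xi;\mathcal Z)\le\Delta\mu(B)$.
- **(G3)** $H(\omega)-h(\tilde S_{\tilde C},\omega)\le\Delta$.

**Proposition 8.** *Let $\theta\le1/8$ be a power of $1/2$, let $\delta=\theta^4$, and let $\mathcal M$ be $(P,Q,\delta)$-good. Given $P'$, $\delta'>0$, and $Q'$ refining $Q$, there are a refinement $Q''$ of $Q'$ and a $(P',Q'',\delta')$-good model $\mathcal M'$ such that $(\mathcal M',Q'')$ $O(\theta)$-follows $(\mathcal M,P,Q)$ and $H(k^\sharp)=O(\sqrt\theta)$.*

*For any $P',Q',\delta'$ there is also a $(P',Q'',\delta')$-good model, for some refinement $Q''$ of $Q'$, with all jumps equal to 1.*

*Proof.* Put $\log K=1+\Delta/\theta^3$. Let $m$ be the least multiple of $1/\theta$ that is at least $(K+1)/\theta^6$. Set $M=mn$ and $\eta=(\theta^3/n)^2$. Then
$$\log M=O(\Delta/\theta^3)=O(\theta n).\tag{5}$$

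**Step 1: sampling times.** Let $U$ be large. Let $L$ be a multiple of $1/\theta$ and of $1/\theta-2$, with $\theta L\ge U+\max\kappa_{n-1}$. Choose independent uniform $u_j\in[U]$ and put $a_j=jL+u_j$ for $j<M$.

Let $q$ be the conditional law of $\xi$ given $\mathcal Z$, and $\bar p$ its mean. Regard $q_j=q\circ\tilde T^{a_j}$ as a function of both $\tilde x$ and the offsets. By the mean ergodic theorem, the covariance hypothesis of Lemma 7 holds for large $U$, uniformly in $L$. Its entropy hypothesis is (G2). Also
$$\mathsf d(\bar p^{\otimes M},p^{\otimes m})\le\mathbb E\,|\mathrm{Bin}(M,\mu(B))-m|\le\sqrt m+\delta m\le 2\theta^3m.$$
Put $\Xi=(\xi\circ\tilde T^{a_j})_{j<M}$. By the chain rule and Lemma 5, the expectation over the offsets of $MH(\xi|\mathcal Z)-H(\Xi|\mathcal Z)$ tends to zero as $U\to\infty$, uniformly in $L$. Markov's inequality lets us fix $U$, $L$ and the offsets so that
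$$\mathbb E\,\mathsf d\Big(\bigotimes_jq_j,p^{\otimes m}\Big)=O(\theta^3m),\qquad MH(\xi|\mathcal Z)-H(\Xi|\mathcal Z)\le\eta.\tag{6}$$

Put $a_j=jL$ for $M\le j<(1+\theta)M$, and $W=(1+\theta)ML$. Choose $b_0,b_1,\dots$ successively so that $W\mid b_0$, $2b_r\mid b_{r+1}$, and
$$I(\Xi^{(r)}\circ\tilde T^{b_r};\Xi^{(r)}\mid\mathcal Z)\le\eta.$$
This is possible because, by Lemma 5, the inequality holds on a set of integers of density one. For $N=2^d$, induction gives
$$NMH(\xi|\mathcal Z)-H(\Xi^{(d)}|\mathcal Z)\le2N\eta.$$

Write $\Xi_i=\Xi\circ\tilde T^{t_i}$. The left side above is the sum, over $i<N$, of the expected relative entropy of $\operatorname{Law}(\Xi_i\mid\mathcal Z,\Xi_{<i})$ with respect to $\bigotimes_jq_j\circ\tilde T^{t_i}$. By Pinsker's inequality, the average total variation distance between these laws is at most $\sqrt\eta$. Since $2M\sqrt\eta=2\theta^3m$, convexity of $\mathsf d$ and (6) give
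$$\sum_{i<N}\mathbb E\,\mathsf d\big(\operatorname{Law}(\Xi_i\mid\Xi_{<i}),p^{\otimes m}\big)=O(\theta^3mN).\tag{7}$$

Call $t_i+[W]$ *window $i$*, and let $F$ be the union of the first $N$ windows. The divisibility conditions show, by induction on $d$, that $F$ tiles $[b_d]$.

Identify $F$ with a subset of the orbit of $\tilde x$. For each *class* $c\in[(1-\theta)L]$, window $i$ provides two kinds of blocks.

- The *regular blocks* are the old blocks starting at positions $t_i+a_j+c$ with $j<M$. Their types are listed by $\Xi_i\circ\tilde T^c$.
- The $\theta m$ *spare blocks* are obtained by cutting the positions $t_i+a_j+c$ with $j\ge M$ into consecutive runs of length $n$.

A regular block stays inside $t_i+jL+[L]$. Hence all these blocks are disjoint, and in each window the regular blocks precede the spare ones.

**Step 2: coupling with the target.** For large $N$ put
$$N'=(1-\theta)N,\qquad n'=(1-2\theta)Nn,\qquad J=\frac{|F|}{n'}=\frac{(1+\theta)mL}{1-2\theta}.$$
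These are integers. Sample a *strand* by choosing $\tilde y$ with law $\tilde\nu_C$ and $r$ uniformly in $[n-1]$, and taking the orbit segment of length $n'$ starting at $\tilde S^r\tilde y$. Visits to $\tilde C$ cut it into at most $N'$ pieces. Piece $s$ lies in an excursion of type $\omega_s=\omega(\tilde S_{\tilde C}^s\tilde y)$.

Take $m$ independent strands, and let $\Omega_s$ be their vector of types at step $s$. By (G3), $I(\omega_s;\omega_{<s})\le\Delta$. Lemma 7, applied to the $m$ independent conditional laws, gives
$$\mathbb E\,\mathsf d\big(\operatorname{Law}(\Omega_s\mid\Omega_{<s}),p^{\otimes m}\big)=O(\theta^3m).\tag{8}$$

For each class, couple its windows with $m$ such strands. The coupling is sequential, in the manner of Marton [Ma]. Start with $i_0=0$. At step $s<N'$, provided $i_s<N$, do the following.

1. Reveal the types in window $i_s$ and the vector $\Omega_s$, using a $\mathsf d$-optimal coupling of their conditional laws given their respective pasts.
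2. Match as many strands as possible to distinct regular blocks of the same type. Let $\Lambda_s$ be the number left unmatched.
3. Put $i_{s+1}=i_s+1+\lfloor\Lambda_s/(\theta m)\rfloor$. Give the unmatched strands distinct spare blocks in windows $i_s,\dots,i_{s+1}-1$.
4. Reveal any skipped windows according to their conditional laws.

At the end, reveal everything that remains according to its conditional law. Each variable is sampled with its correct law given its own past, so both marginals are correct.

Each window is used for matching at most once. Thus (7), (8) and the triangle inequality give $\mathbb E\sum_s\Lambda_s=O(\theta^3mN)$, where the sum is over the steps performed. Call the class *successful* if $\sum_s\Lambda_s\le\theta^2mN$. This has probability $1-O(\theta)$. In a successful class $i_s\le s+\theta N$ for all $s$, so all $N'$ steps fit inside $F$.

In each successful class, place every piece on its assigned block, at the positions it has in its excursion. Every strand becomes an increasing sequence of length $n'$ in $F$. Cut the *leftover* points of $F$, in increasing order, into further blocks of length $n'$. There are now $J$ new blocks.

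Attach to the leftover blocks the strands of the unsuccessful classes, together with $J-(1-\theta)mL$ additional independent orbit segments. Choose the law of the additional segments so that the average law of all $J$ starting points is exactly $\tilde\nu$. This is possible because the starting point of a strand has density at most $n/(n-1)$, and $(1-\theta)mLn/(n-1)<J$.

Let $\zeta$ equal $\omega$ on $\tilde C$ and $*$ elsewhere. *Label* each new block with the $\zeta$-name of its attached segment. Let $o$ be the resulting finite record of blocks, labels and matchings. Let $f_N$ record $\xi$, $P'$ and the $\kappa_r$ along $F$. Taking the classes conditionally independent given $\tilde x$, we arrange that the law of $o$ given $\tilde x$ depends only on $f_N$. Lemma 6 gives
$$I(f_N,o;\mathcal Z)=I(f_N;\mathcal Z)=o(N).\tag{9}$$

**Step 3: the new model.** Define $P^*(S^r\varphi x)=P(T^{\kappa_r(x)}x)$ for $x\in B$ and $r$ less than the return time of $\varphi x$. Let $\Gamma'$ partition $G$ into sets of diameter at most $\delta'$. Choose $Q''$, independent of $N$, so that:

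- $Q''$ refines $Q'\vee P^*$;
- $h(S,Q'')>\log\big(|P'|(|\mathbb A|+1)\big)$;
- for large $n'$, the $n'$-name of $(\zeta,\Gamma')$ has conditional entropy at most $\delta'n'/10$ given that of $Q''$.

The second condition uses $h(S)=\infty$. For the third, use (1) to choose a name length for which the conditional entropy per symbol given $Y$ is less than $\delta'/20$. Approximate the $\sigma$-algebra of $Y$ by $Q''$ and use subadditivity.

We now take $N$ large, and then $\gamma$ sufficiently small in terms of $N$. All alphabets are finite, so errors of size $O(\gamma)$ in laws change the entropies below by arbitrarily little. This includes conditional entropies given $\mathcal Z_0$.

Apply Lemma 2(a) to $F,f_N,o$ and $\mathcal Z_0$. This places the new blocks in $X$ and provides each with a lift. On the set $B'$ of first points, let $\mathbf p$ be the sequence of $P'$-values of the block and $\mathbf w$ its label. A random point of $B'$ is obtained by choosing $x\in D$, choosing one of its $J$ blocks uniformly, and applying $T^t$, where $t\in F$ is the start of that block. So (9) gives
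$$I_{\mu_{B'}}(\mathbf p,\mathbf w;\mathcal Z_0)\le o(N)+\log|F|=o(n').\tag{10}$$

Apply Lemma 2(b) to the $n'$-name of $(\zeta,Q'')$, obtaining $C'$ and $g'$. Let $\mathbf w^*,\mathbf q^*$ be the $\zeta$-name and the $Q''$-name of $(y,g'(y))$. The laws of $\mathbf w$ and $\mathbf w^*$ are within $O(\gamma)$. By the last clause of that lemma, we may also require the law of the $(Q''\times\Gamma')$-name under $\tilde\nu_{C'}$ to be as close as we wish to its law under $\tilde\nu$.

We next define $\mathbf p^*$ on $C'$ so that its law given $\mathbf w^*$ is the law of $\mathbf p$ given $\mathbf w$. Identify each level set of $\mathbf w^*$ with an interval in which the level sets of $\mathbf q^*$ are subintervals. Cut this interval into subintervals of the required proportions, one for each value of $\mathbf p$. Conditional laws on events of probability zero are chosen arbitrarily.

There are at most $(|P'|(|\mathbb A|+1))^{n'}$ cuts. By the Shannon–McMillan–Breiman theorem, the values of $\mathbf q^*$ whose subintervals are cut have total probability $o(1)$. Therefore
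$$H(\mathbf p^*\mid\mathbf w^*,\mathbf q^*)=o(n').\tag{11}$$

Using non-atomicity over $\mathcal Z_0$, define $\mathbf q$ on $B'$ so that its law given $(\mathcal Z_0,\mathbf p,\mathbf w)$ is the law of $\mathbf q^*$ given $(\mathbf p^*,\mathbf w^*)$. Choose an isomorphism $\varphi':B'\to C'$ carrying $(\mathbf p,\mathbf w,\mathbf q)$ to $(\mathbf p^*,\mathbf w^*,\mathbf q^*)$ off a set of relative measure $O(\gamma)$. Choose $\alpha'$ so that the lifted first point $x$ of each block is sent to $(\varphi'x,g'(\varphi'x))$.

**Step 4: goodness.** The model is $\delta'$-large. Each $\kappa'_r$ takes at most $|F|^2=(NW)^2$ values, which gives (G1).

Adding $\mathbf q$ does not increase the information in (10). By conditional independence we may replace $\mathcal Z_0$ there by $\mathcal Z$. Adding the $\Gamma'$-name and the return time costs at most $\delta'n'/10+O(1)$. Hence
$$I(\xi';\mathcal Z)\le H(1_{B'})+\mu(B')\big(\delta'n'/10+o(n')\big).$$
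Since $H(1_{B'})\le\mu(B')\log(e/\mu(B'))$, this gives (G2).

By (11) and the choice of $Q''$,
$$H(\omega')\le n'h(S,Q'')+\delta'n'/5+o(n').$$
The type records the return time and the $Q''$-name of the whole excursion. Abramov's formula therefore gives $h(\tilde S_{\tilde C'},\omega')\ge(n'-1)h(S,Q'')$. This proves (G3).

**Step 5: closeness.** Off a set of measure $O(\theta)$, a point lies at a position $u<n-2$ of a matched piece in a successful class, the piece is neither first nor last, and $\varphi'$ respects the label of its block. For the lift $\tilde x$ of such a point,
$$\Phi\tilde x=\tilde S^u\tilde y_1,\qquad\Phi'\tilde x=\tilde S^u\tilde y_2,$$
where $\tilde y_1,\tilde y_2\in\tilde C$ have the same type. All four conditions in (2) follow.

**Step 6: entropy of the new jumps.** Inside a matched piece $k'=k$. Inside an unmatched piece $k'=L$. The other jumps occur at *junctions* between pieces or at leftover points. Recording whether $k^\sharp\ne0$, and if so which case occurs, has entropy $O(\theta\log(1/\theta))$.

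For a jump from window $i$ to window $i'$, let $v\ge0$ be least with $\lfloor i/2^v\rfloor=\lfloor i'/2^v\rfloor$. Given $v$, the difference $t_{i'}-t_i$ has at most $3^v$ possible values. Comparison with the weights $2^{-v-1}3^{-v}$ gives, under any law,
$$H(t_{i'}-t_i)\le1+2\,\mathbb Ev.\tag{12}$$
Along an increasing sequence in $F$, at most $N/2^r$ jumps have $v>r$. So $\sum v\le2N$ along the sequence.

At most $mL$ strands are placed in $F$, and $|F|\ge NmnL$. Thus the junctions have measure at most $1/n$, and the integral of $v$ over them is at most $2/n$. At a junction,
$$k'-(t_{i'}-t_i)=a_{j'}-a_j-\kappa,$$
where $\kappa$ is 0 or a value of $\kappa_{n-2}$ or $\kappa_{n-1}$. This has at most $4M^2(2e^\Delta+1)$ values. By (5) and (12), the junctions contribute $O((\log M+\Delta)/n)=O(\theta)$ to the entropy.

The leftover points have measure $O(\theta)$ and form a single increasing sequence in $F$. The integral of $v$ over them is at most $2/W$. The integral of $|k'-(t_{i'}-t_i)|$ over them is at most 2, because jumps within windows sum to at most $NW$ and at most $N$ jumps change window. An integer-valued variable $V$ satisfies $H(V)\le2+\log(1+\mathbb E|V|)$. With (12), the leftover points contribute $O(\theta\log(1/\theta))$. Hence $H(k^\sharp)=O(\sqrt\theta)$.

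For the last assertion of the proposition, take $t_i=i$, $W=1$ and $n'=N$, with the single block $F=[N]$ and constant $\zeta$ and $P^*$. Lemma 6 gives (9), and Steps 3 and 4 apply. ∎

Apply the proposition repeatedly with $\theta_s=2^{-s-s_0}$, choosing $Q'$ to refine the next dyadic partition. For large $s_0$, Lemma 3 proves Theorem 2. ∎

## 6. Proof of Theorem 3

Put $U=T^k$, which is aperiodic. Encoding information on sparse sets, and counting sums of jumps by commutativity, are ideas from the entropy arguments of [Au, KL].

**Parts (a) and (b).** For $K\le\infty$ let
$$m_K(x)=\#\{0\le j<K:k(T^{-j}x)>j\}.$$
Exactly one jump enters and one jump leaves each point. So $m_\infty$ is $T$-invariant, and it is almost everywhere equal to its integral $\int k$.

Fix a partition $P$, a finite $K$, $\beta\in(0,1]$ and $\gamma>0$. The function
$$R=(k,P,P\circ T,\dots,P\circ T^{K-1})$$
has finite entropy. Let $R^\ell$ be its $\ell$-name under $U$. Cutting a very tall $U$-tower at each of $\ell$ phases gives disjoint bases $A_0,\dots,A_{\ell-1}$ of towers of height $\ell$, each tower of measure at least $1-\gamma$. By concavity, $\sum_i\mu(A_i)H_{\mu_{A_i}}(R^\ell)\le H(R^\ell)$. For large $\ell$, one of these bases $A$ therefore satisfies
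$$\mu(A)H_{\mu_A}(R^\ell)\le h(U)+\gamma,\qquad H(1_A)\le\gamma.$$

Take the product of $T$ with a Bernoulli shift that selects each orbit point independently with probability $\beta$. Let $\chi=R^\ell$ at selected points of $A$, and $\chi=*$ elsewhere. Given the Bernoulli factor, $\chi$ has entropy at most $\beta h(U)+2\gamma$.

The $\chi$-process determines $P(x)$ whenever there is $j<K$ such that $k(T^{-j}x)>j$ and $T^{-j}x$ lies in a tower segment with selected base point. Different such $j$ belong to different segments, since an increasing sequence crosses from $\le0$ to $>0$ only once. So the probability of failure is at most
$$p_0=K\gamma+\int(1-\beta)^{m_K}\,d\mu.$$
Entropy relative to the independent Bernoulli factor equals ordinary entropy for $P$. Fano's inequality gives
$$h(T,P)\le\beta h(U)+2\gamma+o(1)\qquad(p_0\to0).$$

For (a), take $\beta=K=1$ and let $\gamma\to0$. If $\int k=\infty$, let $\gamma\to0$ and then $K\to\infty$. This gives $h(T)\le\beta h(U)$ for every $\beta>0$, proving (b).

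**Part (c).** Let $A$ meet almost every $U$-orbit, with return times in $\{n,n+1\}$. Write $V=U_A=T^c$. Let $\Pi$ be the relative Pinsker $\sigma$-algebra of $V$ over the factor generated by $c$. We show by transfinite induction that $\Pi$ contains the trace on $A$ of every factor in the distal tower of $T$.

Limit stages are immediate. Suppose that $\Pi$ contains the trace of $\mathcal A$, and let $f$ be a finite-valued function on an isometric extension of $\mathcal A$. Take $\Gamma$ and $E$ from Lemma 1. We have $V^i=T^{c_i}$ with $c_i$ measurable for $\Pi$. So $f\circ V^i$ agrees with a $(\Pi\vee\Gamma)$-measurable function off $V^{-i}(E\cap A)$, a set of $\mu_A$-measure at most $\gamma/\mu(A)$. Fano's inequality, followed by $\gamma\to0$, gives $h(V,f\mid\Pi)=0$. Hence $f$ is $\Pi$-measurable.

Thus $\Pi$ is the whole $\sigma$-algebra and $h(V)\le H_{\mu_A}(c)$. Fix $K$. The value of $c$ is determined by the return time, the sum of the jumps of size at most $K$, and the list of values of $k1_{\{k>K\}}$ along the excursion. Bound the entropy of this list by comparison with independent copies of $k1_{\{k>K\}}$. The formulas of Abramov and Kac then give
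$$h(U)=\mu(A)h(V)\le\frac{\log\big(2(K(n+1)+1)\big)}n+H\big(k1_{\{k>K\}}\big).$$
Let $n\to\infty$ and then $K\to\infty$. Since $H(k)<\infty$, we get $h(U)=0$. ∎

## References

- [AOW] P. Arnoux, D. Ornstein, B. Weiss, *Cutting and stacking, interval exchanges and geometric models*, Israel J. Math. 50 (1985), 160–168.
- [Au] T. Austin, *Behaviour of entropy under bounded and integrable orbit equivalence*, arXiv:1604.00892.
- [BBF] A. Babichev, R. Burton, A. Fieldsteel, *Speedups of ergodic group extensions*, Ergodic Theory Dynam. Systems 33 (2013), 969–982.
- [BF] A. Babichev, A. Fieldsteel, *Speedups of compact group extensions*, arXiv:1112.4377.
- [Co] C. Correia, *Odomutants and flexibility results for quantitative orbit equivalence*, arXiv:2504.02021.
- [CP] C. Correia, S. Petrakos, *Quantitative orbit equivalence for rank-one systems*, arXiv:2609.24820.
- [Gl] E. Glasner, *Ergodic Theory via Joinings*, Amer. Math. Soc., 2003.
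- [Hu] P. Hulse, *Sequence entropy relative to an invariant σ-algebra*, J. London Math. Soc. 33 (1986).
- [JM] A. Johnson, D. McClendon, *Speedups of ergodic group extensions of $\mathbb Z^d$-actions*, Dyn. Syst. 29 (2014).
- [KL] D. Kerr, H. Li, *Entropy, virtual Abelianness, and Shannon orbit equivalence*, arXiv:2202.10795.
- [Ma] K. Marton, *Bounding $\bar d$-distance by informational divergence: a method to prove measure concentration*, Ann. Probab. 24 (1996).
- [Ne] J. Neveu, *Une démonstration simplifiée et une extension de la formule d'Abramov sur l'entropie des transformations induites*, Z. Wahrsch. Verw. Gebiete 13 (1969).
- [NP] P. Naryshkin, S. Petrakos, *Quantitative orbit equivalence for $\mathbb Z$-odometers*, arXiv:2510.16749.
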